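\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the anti-Ramsey theorem\\ for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Lu and Peng proved that, for large $n$, the anti-Ramsey number $\ar(n,3,M_s)$ equals $\ex(n,3,M_{s-1})+2$ if $3s<n<5s-2$, and $\ex(n,3,M_{s-1})+5$ if $n=3s$. We give a short, self-contained proof by shifting and counting. It uses no stability theorem and does not need the value of the Tur\'an number. The same proof gives $\ar(n,k,M_s)=\ex(n,k,M_{s-1})+2$ for every fixed $k$, all $s\ge3$ and all large $n>ks$, as conjectured by \"Ozkahya and Young.
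\end{abstract}

\section{Introduction}

A \emph{$k$-graph} on $[n]$ is a family of $k$-subsets of $[n]$, called edges. An \emph{$s$-matching} $M_s$ consists of $s$ disjoint $k$-sets. The Tur\'an number $\ex(n,k,M_s)$ is the largest size of a $k$-graph on $[n]$ with no $s$-matching. The anti-Ramsey number $\ar(n,k,M_s)$ is the least $c$ such that every colouring of $\binom{[n]}k$ with exactly $c$ colours contains a \emph{rainbow} $s$-matching, that is, one whose edges have distinct colours.

\paragraph{Previous results.}
\"Ozkahya and Young \cite{OY} conjectured that $\ar(n,k,M_s)=\ex(n,k,M_{s-1})+2$ for $k,s\ge3$ and $n>ks$. Frankl and Kupavskii \cite{FK} proved this for $n\ge ks+(k-1)(s-1)$. For $k=3$ and large $n$, Guo, Lu and Peng \cite{GLP} settled the remaining range $3s<n<5s-2$, and showed that $+2$ becomes $+5$ when $n=3s$.

Their proof, the only one we know of, determines the structure of nearly extremal $3$-graphs. It uses the Erd\H{o}s Matching Conjecture for $k=3$ \cite{LM,F17}, three earlier stability theorems \cite{F20,GLMY,GLM} and a new one, the Hilton--Milner theorem on cross-intersecting families, the minimum degree theorem of \cite{KOT}, and the result of \cite{FK}. A recent preprint \cite{CSW} proves the Erd\H{o}s Matching Conjecture, with stability, for every fixed $k$ and large $s$.

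\paragraph{What is new.}
We prove the following without using any of these results.

\begin{theorem}\label{main}
Fix $k\ge2$, let $n$ be sufficiently large in terms of $k$, and let $s\ge3$.
\begin{enumerate}
\item[\rm(a)] If $n>ks$, then $\ar(n,k,M_s)=\ex(n,k,M_{s-1})+2$.
\item[\rm(b)] If $k=3$ and $n=3s$, then $\ar(n,3,M_s)=\ex(n,3,M_{s-1})+5$.
\end{enumerate}
\end{theorem}

The case $k=3$ contains the full theorem of Guo, Lu and Peng. General $k$ takes no extra work. To our knowledge, (a) is new for $k\ge4$ outside the range of \cite{FK}.

The new argument is in Section~\ref{far}, and it replaces all of the stability analysis. We take one edge of each colour, shift the resulting $k$-graph, and read off the degree $a$ of one late vertex. Call a vertex \emph{light} if its original degree is not much more than $a$. Cloning a vertex shows that all $k$-sets of light vertices have the same colour. Rescaling shows that every $(s-1)$-matching of chosen edges misses such a $k$-set. Together these two facts give a rainbow $s$-matching.

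Section~\ref{near} treats $n=ks+o(n)$. It shortens the corresponding argument of \cite{GLP}, with a switching count in the style of Daykin and H\"aggkvist \cite{DH} in place of \cite{KOT}. The lower bound colourings come from \cite{ESS} and \cite{GLP}.

\section{Notation and two lemmas}

Throughout, $k$ is fixed, $n\to\infty$, and $D=\binom{n-1}{k-1}$. Let $\nu(F)$ be the size of a largest matching in $F$. Let $m(n,r)$ be the largest size of a $k$-graph on $[n]$ with $\nu\le r$, so that $\ex(n,k,M_{s-1})=m(n,s-2)$. Deleting the vertices of one edge shows that
\begin{equation}\label{lip}
m(n,r+1)\le m(n,r)+kD.
\end{equation}

Call a colouring of $\binom{[n]}k$ \emph{admissible} if it has no rainbow $s$-matching. Merging colours preserves this property, so $\ar(n,k,M_s)-1$ is the largest number of colours in an admissible colouring. Given an admissible colouring, $G$ denotes a $k$-graph consisting of one edge of each colour. Thus $|G|$ is the number of colours and $\nu(G)\le s-1$. We write $d(v)$ for the degree of $v$ in $G$, and $d(X)=\sum_{v\in X}d(v)$.

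A $k$-graph is \emph{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. In a shifted $k$-graph the degrees of $1,2,\dots,n$ are non-increasing. The first lemma is the standard shifting technique of Erd\H{o}s, Ko and Rado; see \cite{F87}.

\begin{lemma}\label{shift}
One can assign to every $k$-graph $F$ on $[n]$ a shifted $k$-graph $F^*$ on $[n]$ so that $|F^*|=|F|$, $\nu(F^*)\le\nu(F)$, and $H\subseteq F$ implies $H^*\subseteq F^*$. Moreover, if $F$ has $z$ isolated vertices, then all edges of $F^*$ lie in $[n-z]$.
\end{lemma}

\begin{proof}
For $i<j$, let $L_i$ and $L_j$ consist of the subsets of $[n]\setminus\{i,j\}$ that form an edge with $i$ and with $j$, respectively. The $(i,j)$-shift replaces $L_i$ by $L_i\cup L_j$ and $L_j$ by $L_i\cap L_j$. It preserves size and inclusion, and does not reduce the number of isolated vertices. It does not increase $\nu$, since every matching after the shift was present before it, possibly with $i$ and $j$ interchanged. A shift that changes $F$ lowers $\sum_{e\in F}\sum_{v\in e}v$. So we obtain $F^*$ by cycling through all the shifts sufficiently often, using the same sequence for every $F$.
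\end{proof}

The second lemma compares Tur\'an numbers at two scales. For $k=3$ it is immediate from the known formula for $m(n,r)$. We prove it directly, by the grouping trick used for bin packing in \cite{FL}.

\begin{lemma}\label{scale}
Fix $0<\lambda<1$. If $0\le r\le n/k$, and $n'=\lambda n+O(1)$ and $r'=\lambda r+O(1)$ are non-negative integers, then $m(n',r')\le\lambda^k m(n,r)+o(n^k)$.
\end{lemma}

\begin{proof}
Let $F$ be a shifted $k$-graph on $[n']$ attaining $m(n',r')$. Put $K=\lfloor n^{1/(k+1)}\rfloor$, $q'=\lfloor n'/K\rfloor$ and $q=\lfloor n/K\rfloor$, so $q'/q\to\lambda$. Cut $[Kq']$ into consecutive intervals $I_1,\dots,I_K$ of length $q'$. A $k$-set has \emph{type} $T\in\binom{[K]}k$ if it has one vertex in each $I_i$ with $i\in T$. Let $R$ be the set of types all of whose $k$-sets are in $F$. All but $o(n^k)$ of the $k$-subsets of $[n']$ have a type $T$ with $1\notin T$. If $F$ has an edge of such a type, then $\{i-1:i\in T\}\in R$ by shiftedness. Hence $|F|\le|R|(q')^k+o(n^k)$.

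Now take $K$ disjoint intervals of length $q$ in $[n]$, and let $J$ consist of all $k$-sets whose type with respect to these intervals is in $R$. Then $|J|=|R|q^k$, so $|F|\le\lambda^k|J|+o(n^k)$. Suppose a maximum matching of $J$ has $x_T$ edges of type $T$. Since $\sum_{T\ni i}x_T\le q$ for all $i$, there is room in $F$ for a matching with $\lfloor x_Tq'/q\rfloor$ edges of each type $T\in R$. Thus $r'\ge\nu(J)q'/q-K^k$, which gives $\nu(J)\le r+o(n)$. By \eqref{lip}, $|J|\le m(n,r)+o(n^k)$.
\end{proof}

\section{Matchings that are far from perfect}\label{far}

\begin{proposition}\label{pfar}
Fix $\eps>0$. If $s\ge3$, $n-ks\ge\eps n$ and $n$ is large, then an admissible colouring has at most $m(n,s-2)+1$ colours.
\end{proposition}

\begin{proof}
Suppose that $|G|\ge m(n,s-2)+2$. Put
\[
t=s-1,\qquad \ell=n-kt\ge\eps n,\qquad p=kt+\lfloor\ell/2\rfloor .
\]
Let $a$ be the degree of the vertex $p$ in $G^*$, and let $g=D-a$. No edge of $G^*$ is disjoint from $[kt]$. Indeed, otherwise all $k$-subsets of $[kt]$ would be edges too, and $G^*$ would contain an $s$-matching. Hence $g\ge\binom{\ell-1}{k-1}=\Omega(D)$. Call a vertex $v$ \emph{light} if its degree in $G$ satisfies
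\[
d(v)\le a+\frac{g}{3k}.
\]

\begin{claim}\label{same}
Any two disjoint $k$-sets of light vertices have the same colour.
\end{claim}

Suppose that two such sets $e,f$ have different colours. Obtain $H$ from $G$ by deleting the edges that meet $e\cup f$ and the two edges with the colours of $e$ and $f$. Then
\[
\nu(H)\le s-3\qquad\text{and}\qquad |H|\ge|G|-2ka-\tfrac23g-2 .
\]
By Lemma~\ref{shift}, $H^*$ is a subgraph of $G^*$ on $[n-2k]$, and it lacks only $O(D)$ edges of $G^*$. The $\Omega(n)$ vertices $v$ with $kt<v\le p$ all have degree at least $a$ in $G^*$. So one of them, say $v$, has degree at least $a-o(D)$ in $H^*$.

Make each of the $2k-1$ vertices $x=n-2k+1,\dots,n-1$ a clone of $v$: for every edge of $H^*$ containing $v$, add the same edge with $x$ in place of $v$. This creates no $(s-2)$-matching. Such a matching would cover fewer than $v$ vertices, so we could replace its clones one at a time by uncovered vertices $u\le v$. By shiftedness, the result would be an $(s-2)$-matching in $H^*$.

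Finally, add all $D$ of the $k$-sets containing the vertex $n$. The matching number is now at most $s-2$, so
\[
m(n,s-2)\ \ge\ |H|+(2k-1)a+D-o(D)\ \ge\ |G|+\tfrac13g-o(D)\ >\ |G| .
\]
This contradiction proves Claim~\ref{same}.

\begin{claim}\label{miss}
Every $t$-matching $M$ in $G$ leaves at least $3k$ light vertices uncovered.
\end{claim}

Suppose not. Then the $\ell$ uncovered vertices have total degree at least $(\ell-3k)(a+\frac g{3k})\ge\ell a+\gamma n^k$, for a constant $\gamma=\gamma(k,\eps)>0$. Hence the set $V(M)$ of covered vertices satisfies
\begin{equation}\label{deg}
d(V(M))+\ell a\le k|G|-\gamma n^k .
\end{equation}
Let $\theta=\min\{\gamma,\eps/2\}$ and $j=\lfloor\theta t\rfloor$. Choose the $j$ edges $e\in M$ with the smallest $d(e)$, and obtain $H$ from $G$ by deleting all edges that meet them. Then $\nu(H)\le t-j$ and $|H|\ge|G|-\theta\,d(V(M))$.

Now $H^*$ is a subgraph of $G^*$ on $[n-kj]$. Delete the last $\lfloor\theta\ell\rfloor$ of these vertices. This leaves $n'=(1-\theta)n+O(1)$ vertices, and $n'\ge(1-\theta)n\ge p$, so each deleted vertex had degree at most $a$. By \eqref{deg},
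\[
m(n',t-j)\ \ge\ |G|-\theta\,d(V(M))-\theta\ell a\ \ge\ (1-k\theta)|G|+\theta\gamma n^k .
\]
On the other hand, Lemma~\ref{scale} with $\lambda=1-\theta$ and $r=s-2$ gives
\[
m(n',t-j)\ \le\ (1-\theta)^k|G|+o(n^k)\ \le\ (1-k\theta)|G|+\tfrac12\theta^2n^k+o(n^k),
\]
where we used $\binom k2|G|\le n^k/2$. Since $\theta\le\gamma$, this contradiction proves Claim~\ref{miss}.

\medskip
As $|G|>m(n,t-1)$, there is a $t$-matching in $G$, so there are at least $3k$ light vertices. Any two $k$-sets of light vertices are therefore disjoint from a third. By Claim~\ref{same} they all have one colour, say red. After its red edge is deleted, $G$ still has more than $m(n,t-1)$ edges, so it contains a $t$-matching with no red edge. By Claim~\ref{miss} we can add a red $k$-set to this matching. The result is a rainbow $s$-matching, a contradiction.
\end{proof}

\section{Matchings that are nearly perfect}\label{near}

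Put $N=ks-k-1$. The complete $k$-graph on $N$ vertices shows that $m(n,s-2)\ge\binom Nk$.

\begin{proposition}\label{pnear}
Suppose that $0\le n-ks=o(n)$. For large $n$, an admissible colouring has at most $\binom Nk+1$ colours if $n>ks$, and at most $\binom N3+4$ colours if $k=3$ and $n=3s$.
\end{proposition}

\begin{proof}
We may assume that $|G|\ge\binom Nk=\binom nk-o(n^k)$. Let $U$ consist of the $N$ vertices of largest degree in $G$, and let $W=[n]\setminus U$. Thus $k+1\le|W|=o(n)$. Put
\[
B=\bigl\{v\in U: d(v)<(1-\tfrac1{2k})D\bigr\},\qquad b=|B| .
\]
Since $G$ has only $o(n^k)$ non-edges, $b=o(n)$.

\begin{claim}\label{cover}
No rainbow matching covers $b+k+1$ or more vertices of $B\cup W$.
\end{claim}

Suppose that $M$ does. By discarding edges we may assume that $|M|\le b+k+1=o(n)$. The set $V(M)\cup(U\setminus B)$ has at least $(b+k+1)+(N-b)=ks$ vertices. So $U\setminus(B\cup V(M))$ contains $h=s-|M|=(1-o(1))n/k$ disjoint $k$-sets, which we call blocks. Call a $k$-set \emph{usable} if it is in $G$ and its colour does not occur in $M$. Choose the blocks so that as many as possible are usable. Some block $e$ is unusable, since there is no rainbow $s$-matching.

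Take $e$ and any $k-1$ other blocks. A \emph{transversal} consists of one vertex from each of these $k$ blocks. Every partition of their union into $k$ transversals includes an unusable one, by the choice of the blocks. Averaging over these partitions, at least $k^{k-1}$ of the $k^k$ transversals are unusable. In all, $e$ meets at least
\[
k^{k-1}\binom{h-1}{k-1}=(1-o(1))D
\]
unusable sets. But $e\subseteq U\setminus B$, so it meets at most $k\cdot\frac D{2k}+|M|=(\frac12+o(1))D$ of them. This contradiction proves Claim~\ref{cover}.

\begin{claim}\label{empty}
$B$ is empty.
\end{claim}

Suppose that $b\ge1$. Counting the edges of $G$ that meet $B\cup W$ gives
\[
d(B)+d(W)\ \ge\ \binom Nk-\binom{N-b}k\ \ge\ b\binom{N-b}{k-1}=(1-o(1))bD .
\]
Hence $d(W)\ge bD/(3k)$. As $|W|=o(n)$, some $w\in W$ has $d(w)>k(b+1)n^{k-2}+1$. By the choice of $U$, every vertex of $B$ satisfies this bound too.

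Start a matching with any $k$-set $e_0\subseteq W\setminus\{w\}$. While some $v\in B\cup\{w\}$ is uncovered, add an edge of $G$ through $v$ that avoids the covered vertices and the colour of $e_0$. This is possible: at most $k(b+1)$ vertices are covered so far, and each shares at most $n^{k-2}$ edges with $v$. We obtain a rainbow matching covering $e_0\cup\{w\}\cup B$, contrary to Claim~\ref{cover}. This proves Claim~\ref{empty}.

\medskip
We have shown that
\begin{equation}\label{star}
\text{no rainbow matching covers $k+1$ or more vertices of $W$.}
\end{equation}
At most $\binom Nk$ colours occur inside $U$. It remains to count the colours of the $k$-sets that meet $W$.

\medskip\noindent\emph{The case $n>ks$.}
Here $|W|\ge k+2$. Let $e,e'$ be $k$-sets with $|e\cap e'|=k-1$ and $1\le i=|e\cap W|\le|e'\cap W|$. Their union has at most $i+1$ vertices in $W$. So some $k$-set $f$ disjoint from both has exactly $k+1-i$ vertices in $W$. By \eqref{star}, both $e$ and $e'$ have the colour of $f$. Any two $k$-sets meeting $W$ are linked by a chain of such one-vertex exchanges, so they all have the same colour.

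\medskip\noindent\emph{The case $k=3$, $n=3s$.}
Here $|W|=4$. Call $e\cap W$ the \emph{trace} of a triple $e$. Two triples with the same non-empty trace $A$ are both disjoint from some triple with trace $W\setminus A$. So by \eqref{star} the colour of such a triple is a function $c(A)$ of its trace, and $c(A)=c(W\setminus A)$. We therefore have to count four \emph{point colours} $c(\{x\})$, and one colour for each of the three splittings of $W$ into two pairs.

Call a splitting \emph{special} if its colour is not a point colour. By \eqref{star}, three disjoint triples with traces $\{x\}$, $\{y\}$ and $W\setminus\{x,y\}$ are not rainbow. Hence the two points in each pair of a special splitting have the same colour. If no splitting is special, there are at most $4$ colours. If exactly one is, there are at most $2+1$. If two or more are, then all point colours agree and there are at most $1+3$.
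\end{proof}

\section{Proof of Theorem~\ref{main}}

(a) Give distinct colours to the edges of a $k$-graph attaining $m(n,s-2)$, and one further colour to all other $k$-sets. This colouring is admissible, so $\ar(n,k,M_s)\ge m(n,s-2)+2$.

Suppose that the reverse inequality fails for a sequence of pairs $(n,s)$ with $n\to\infty$. Along a subsequence, either $n-ks\ge\eps n$ for a fixed $\eps>0$, or $n-ks=o(n)$. The first case contradicts Proposition~\ref{pfar}. The second contradicts Proposition~\ref{pnear}, because $\binom Nk\le m(n,s-2)$.

\medskip
(b) Fix a set $W$ of four vertices. Give distinct colours to the $\binom{3s-4}3$ triples that avoid $W$. Colour each triple $e$ with $|e\cap W|=2$ by the splitting $\{e\cap W,\,W\setminus e\}$, using three new colours. Give one last colour to all triples with $|e\cap W|$ odd. A perfect matching contains either two triples with odd traces or two triples whose traces are complementary pairs, so it is not rainbow. Together with Proposition~\ref{pnear}, this gives
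\[
\ar(3s,3,M_s)=\binom{3s-4}3+5 .
\]
Finally, the lower bound in (a) and Proposition~\ref{pnear}, both applied on $3s+1$ vertices, give
\[
\binom{3s-4}3\le m(3s,s-2)\le m(3s+1,s-2)\le\ar(3s+1,3,M_s)-2\le\binom{3s-4}3 .
\]
So $\ex(3s,3,M_{s-1})=\binom{3s-4}3$, and (b) follows. \qed

\end{document}
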